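\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\Scan}{\texttt{SCAN}}
\newcommand{\OPT}{\mathrm{OPT}}
\setlist{itemsep=0pt}

\title{Approximate $f$-Matchings and $f$-Edge Covers\\ from Ordinary Blossoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Pettie that a $(1-\epsilon)$-approximate maximum weight $f$-matching and a $(1+\epsilon)$-approximate minimum weight $f$-edge cover of a nonbipartite multigraph can be found in almost linear time. The algorithm is deterministic and takes $O(m\epsilon^{-1}\log\epsilon^{-1})$ time, for every $f$ and every weight function.

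The proof needs no generalized blossoms. It computes an ordinary matching that is \emph{exactly} optimal for slightly perturbed weights. Unlike an approximation ratio, this guarantee survives both Tutte's reduction and complementation.
\end{abstract}

\section{Introduction}

Degree-constrained subgraph problems are usually solved in one of two ways: by reducing them to ordinary matching, or by rebuilding matching theory in greater generality. Their linear time approximation schemes have so far taken the second route. We show that the first one suffices.

Let $G=(V,E)$ be a multigraph with $n$ vertices, $m$ edges and edge weights $w$, and let $f:V\to\mathbb{Z}_{\ge0}$. Loops are allowed and count twice toward the degree.
\begin{description}
\item[$f$-matching] A set $F\subseteq E$ with $\deg_F(v)\le f(v)$ for all $v$. We want one of maximum weight.
\item[$f$-edge cover] A set $C\subseteq E$ with $\deg_C(v)\ge f(v)$ for all $v$. We want one of minimum weight, assuming that one exists.
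\end{description}
Negative edges can be dropped from an $f$-matching and forced into an $f$-edge cover, so we take $w\ge0$. Huang and Pettie~\cite{HP} proved that both problems can be approximated within $1\pm\epsilon$ in $O(m\alpha(m,n)\epsilon^{-1}\log\epsilon^{-1})$ time.

\paragraph{Classic Reductions.}
Complementation turns $f$-edge covers into $(\deg-f)$-matchings, and Tutte's gadget~\cite{Tutte} turns $f$-matchings into matchings. There are two known obstacles to using these reductions here~\cite{AG,HP}. Each shifts the objective by about $w(E)$, which ruins approximation ratios. In addition, Tutte's graph can have $\Theta(m^2)$ edges.

\paragraph{New Results.}
We prove the theorem of Huang and Pettie with running time $O(m\epsilon^{-1}\log\epsilon^{-1})$ (Theorem~\ref{thm:main}). There are four ingredients.
\begin{itemize}
\item We ask for a \emph{stable} solution, one that becomes optimal when its own edges are made slightly heavier. Both classic reductions preserve stability.
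\item A primal-dual algorithm finds a stable ordinary matching. It calls an edge tight when its slack is too small to absorb one more dual adjustment. With this rule, no parity argument or rescaling of duals is needed.
\item The tight edges of Tutte's graph form complete bipartite graphs with $O(m)$ vertices in total. A depth-first search can process them without listing their edges.
\item An exchange argument reduces general weights to weights of ratio $\epsilon^{-O(1)}$, again preserving stability.
\end{itemize}
Beyond textbook material, the proof imports only the linear time set union structure of Gabow and Tarjan~\cite{GT85}. It uses no matching algorithm as a black box.

\paragraph{Comparison to Previous Results.}
Huang and Pettie extend the Duan--Pettie algorithm~\cite{DP} to Gabow's theory of $f$-factor blossoms~\cite{Gab18}. Their proof uses heavy, light and mature blossoms, duals indexed by a vertex set and an edge set, an eight-case analysis of dual adjustment, and a search for edge-disjoint walks that cancels cycles. Gabow~\cite{Gab21} gave a different search, with further kinds of blossoms, that removes the factor $\alpha(m,n)$. Our time bound is therefore known. The contribution is a proof that uses none of this machinery.

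Several of our ideas have earlier sources. Stability is a form of the $\epsilon$-optimality of Orlin, Schulz and Sengupta~\cite{OSS}. The iteration in Section~\ref{sec:small} is a simplified version of Duan and Pettie's, which builds on~\cite{Edm,GT91}; raising the duals of newly matched vertices recalls the auction method~\cite{Ber}. Weight reductions for ordinary matching appear in~\cite{GP}, and with overlapping windows in~\cite{BCD,Chen}. We add a reweighting step that makes the result stable. The search in Section~\ref{sec:search} is that of Gabow and Tarjan~\cite[\S8]{GT91}, and our proof of maximality follows the outline of Gabow's~\cite{Gab17}. Matching algorithms have been run on compressed graphs before: by Gabow~\cite{Gab83} with sparse substitutes for Tutte's gadget, by Feder and Motwani~\cite{FM} with bicliques, and by Lindzey~\cite{Lin}, who runs the same search on partially complemented adjacency lists.

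\paragraph{Structure of the Paper.}
Section~\ref{sec:basics} defines stability and recalls ordinary blossoms. Section~\ref{sec:red} gives the two reductions. Section~\ref{sec:approx} presents the algorithm, first for small weights and then for all weights. Section~\ref{sec:search} supplies its search procedure.

\section{Basics of Stable Solutions and Blossoms}\label{sec:basics}

\paragraph{Notation.}
We write $g(S)=\sum_{s\in S}g(s)$, and $\oplus$ for symmetric difference. A \emph{matching} is a $1$-matching, and the vertices it misses are \emph{free}. Isolated vertices of $G$ are ignored. We assume that $1/\epsilon$ is an integer, at least $16$, and put
\[ \rho=1+\epsilon. \]
The model is a RAM with words of $\Omega(\log(m/\epsilon))$ bits and unit cost arithmetic, including rounding, on the input weights.

\subsection{Stability}

\begin{definition}
For $\gamma\ge1$, an $f$-matching $F$ is \emph{$\gamma$-stable} if every $f$-matching $N$ satisfies
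\[ w(N\setminus F)\le \gamma\, w(F\setminus N). \]
\end{definition}

Edges on which $F$ and $N$ agree do not enter this inequality. This is why it will be unaffected by the shifts in the classic reductions.

\subsection{Blossoms}

A single vertex is a \emph{trivial blossom}, with no edges. Suppose that $B_0,\dots,B_{2k}$, $k\ge1$, are disjoint blossoms and that $e_i$ joins $B_i$ to $B_{i+1}$, with indices modulo $2k+1$. Then $B=\bigcup_i B_i$ is a \emph{blossom}, with edge set $E_B=\{e_0,\dots,e_{2k}\}\cup\bigcup_iE_{B_i}$. It is \emph{full} for a matching $M$ if $|M\cap E_B|=(|B|-1)/2$.

\begin{lemma}[Edmonds]\label{lem:blossom}
For any $v\in B$ one can find, in $O(|B|)$ time, a perfect matching of $B\setminus\{v\}$ inside $E_B$ for which $B$ and all its sub-blossoms are full.
\end{lemma}
\begin{proof}
Say $v\in B_0$. Take $e_1,e_3,\dots,e_{2k-1}$. Each $B_i$ now contains exactly one vertex that is $v$ or an end of a chosen edge. Recurse on $B_i$ with that vertex.
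\end{proof}

We maintain a laminar family $\Omega$ of full blossoms that contains all trivial blossoms and the sub-blossoms of its members. Its maximal members are \emph{root blossoms}, and the edges of the sets $E_B$ are \emph{blossom edges}. When the root blossoms are contracted, $M$ remains a matching. To \emph{augment} along an augmenting path of the contracted graph, flip the edges of the path and rematch each root blossom on it by Lemma~\ref{lem:blossom}. All blossoms stay full, and no vertex becomes free.

\subsection{Complementary Slackness}

Given values $y\ge0$ on the vertices and $z\ge0$ on the nontrivial blossoms of $\Omega$, let
\[ yz(uv)=y(u)+y(v)+\sum_{B\in\Omega:\ u,v\in B}z(B). \]

\begin{lemma}\label{lem:cs}
Suppose that all blossoms of $\Omega$ are full for $M$, that $y=0$ on free vertices, that $yz\ge w$ on all edges, and that $yz\le\rho w$ on $M$. Then $M$ is a $\rho$-stable matching.
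\end{lemma}
\begin{proof}
Every matching $N$ has $yz(N)\le\sum_vy(v)+\sum_Bz(B)(|B|-1)/2=yz(M)$. Cancelling the common edges gives
$w(N\setminus M)\le yz(N\setminus M)\le yz(M\setminus N)\le\rho\,w(M\setminus N)$.
\end{proof}

\section{Connections Between the Three Problems}\label{sec:red}

In an $f$-matching problem we always lower $f(v)$ to $\deg(v)$ if it is larger.

\subsection{From $f$-Edge Cover to $f$-Matching}

\begin{lemma}\label{lem:cover}
Let $F$ be a $\gamma$-stable $f$-matching. Then $w(F)$ is at least $1/\gamma$ times the maximum, and $E\setminus F$ is a $(\deg-f)$-edge cover of weight at most $\gamma$ times the minimum.
\end{lemma}
\begin{proof}
Let $N$ be any $f$-matching. Adding $w(N\cap F)$ to the stability inequality gives $w(N)\le\gamma\,w(F)$. Adding $w(E\setminus(N\cup F))$ instead gives $w(E\setminus F)\le\gamma\,w(E\setminus N)$. The sets $E\setminus N$ are exactly the $(\deg-f)$-edge covers.
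\end{proof}

\subsection{From $f$-Matching to Matching}

Assume that $w>0$. Tutte's graph $H$ has $f(v)$ \emph{copies} of each vertex $v$, and two \emph{ports} for each edge $e$, one at each end. A \emph{middle edge} of weight $\rho^2w(e)$ joins the two ports of $e$. A port of $e$ at $v$ is joined to every copy of $v$ by a \emph{side edge} of weight $w(e)$. Thus $H$ has at most $4m$ vertices. We never list its side edges.

Given a matching $M$ of $H$, say that $e$ is \emph{on} if both its ports are matched to copies, and \emph{off} if its middle edge is in $M$. The edges that are on form an $f$-matching $F$.

\begin{lemma}\label{lem:tutte}
If $M$ is $\rho$-stable, then every edge of $G$ is on or off, and $F$ is $(1+4\epsilon)$-stable.
\end{lemma}
\begin{proof}
If $e$ were neither on nor off, we could add its middle edge to $M$ after removing at most one side edge of $e$. This contradicts stability, since $\rho^2w(e)>\rho\,w(e)$.

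Let $N$ be an $f$-matching, and put $a=w(N\setminus F)$ and $b=w(F\setminus N)$. Starting from $M$, switch the edges of $F\setminus N$ off, and then switch the edges of $N\setminus F$ on. There are enough free copies because $N$ is an $f$-matching. Comparing the resulting matching with $M$ gives $2a+\rho^2b\le\rho(2b+\rho^2a)$. Hence
\[ (2-\rho^3)\,a\le(2\rho-\rho^2)\,b\le b, \]
and $(2-\rho^3)^{-1}\le1+4\epsilon$ for $\epsilon\le1/16$.
\end{proof}

\section{Approximation Algorithms}\label{sec:approx}

\subsection{Small Weights}\label{sec:small}

Suppose that the weights of $G$ lie in $[1,W]$, where $W$ is a power of two. The weights of $H$, also written $w$, then lie in $[1,2W]$. We compute a $\rho$-stable matching of $H$.

The algorithm lowers the common dual value $\lambda$ of the free vertices to zero. Its step size $\delta$ is set at the start of each iteration to
\[ \delta=\text{the largest power of two not exceeding }\tfrac{\epsilon}{4}\max\{\lambda,1\}, \]
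where negative exponents are allowed. Initially $M=\emptyset$, all blossoms are trivial, and $y(v)=\lambda=W$ for all $v$. The following holds initially and will hold between iterations.

\begin{invariant}\label{inv:main}\leavevmode
\begin{enumerate}
\item \emph{Granularity.} $\lambda$ and all $y$-values are nonnegative multiples of $\delta$. All $z$-values are nonnegative multiples of $2\delta$.
\item \emph{Domination.} $yz(e)\ge w(e)$ for every edge.
\item \emph{Near Tightness.} $yz(e)\le\rho\,w(e)$ for every matched edge and every blossom edge.
\item \emph{Blossoms.} All blossoms of $\Omega$ are full. Nontrivial root blossoms have $z>0$.
\item \emph{Free Vertices.} $y(v)\ge\lambda$ for all $v$, with equality if $v$ is free.
\end{enumerate}
\end{invariant}

Call an edge \emph{tight} if it joins two different root blossoms and $yz(e)<w(e)+2\delta$. Every tight edge satisfies
\begin{equation}\label{eq:tight}
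w(e)+4\delta\le\rho\,w(e).
\end{equation}
Indeed, if $\lambda\le1$ then $w(e)\ge1\ge4\delta/\epsilon$, and otherwise $w(e)>2\lambda-2\delta\ge\lambda\ge4\delta/\epsilon$.

A root blossom is \emph{blocked} if it is incident to a tight edge of $M$. The \emph{search graph} $K$ has the unblocked root blossoms as its nodes. Its matched edges are the edges of $M$ between these nodes, none of which is tight. Its unmatched edges are the tight edges between these nodes, none of which is in $M$. Its free nodes are exactly the root blossoms that contain a free vertex.

We search $K$ with the next lemma, which is proved in Section~\ref{sec:search}. A \emph{biclique} is a pair $(X,Y)$ of lists of nodes. It stands for all edges $xv$ with $x\in X$, $v\in Y$ and $x\ne v$.

\begin{lemma}\label{lem:search}
Let $K$ be a multigraph with a matching, whose unmatched edges are given by bicliques $(X_i,Y_i)$. A maximal set of node-disjoint augmenting paths can be found in time $O(|V(K)|+\sum_i(|X_i|+|Y_i|))$. If this set is empty, the search also returns disjoint full blossoms, whose nodes are called \emph{outer}, and a set of other nodes, called \emph{inner}, such that:
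\begin{enumerate}[label=(\alph*)]
\item every free node is outer;
\item every unmatched edge that leaves one of these blossoms ends at an inner node;
\item the mate of every inner node is outer.
\end{enumerate}
\end{lemma}

While $\lambda>0$, the algorithm performs the following iteration.

\begin{framed}
\begin{enumerate}
\item \emph{Augmentation.} Search $K$, augment along the paths found, and rebuild $K$.
\item \emph{Blossom Formation.} Search $K$ again. Add the blossoms found, with their sub-blossoms, to $\Omega$, giving $z=0$ to the new ones. Declare all blocked root blossoms to be inner as well.
\item \emph{Dual Adjustment.} Subtract $\delta$ from $\lambda$. For each outer root blossom $B$, subtract $\delta$ from $y(v)$ for all $v\in B$ and, if $B$ is nontrivial, add $2\delta$ to $z(B)$. Make the opposite changes for each inner root blossom.
\item \emph{Blossom Dissolution.} While some nontrivial root blossom has $z=0$, remove it from $\Omega$.
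\end{enumerate}
\end{framed}

After Step 1, every node on an augmented path has a tight matched edge and is blocked. So the rebuilt $K$ is the old one with the nodes of these paths deleted. By maximality it has no augmenting path, and Step 2 does obtain properties (a)--(c).

\begin{lemma}\label{lem:inv}
Each iteration preserves Invariant~\ref{inv:main}.
\end{lemma}
\begin{proof}
Steps 1, 2 and 4 leave $yz$ unchanged and keep all blossoms full. An edge that becomes matched, or becomes a blossom edge, was previously matched, a blossom edge, or tight. It therefore satisfies Near Tightness, by \eqref{eq:tight} in the last case.

A nontrivial inner root blossom was a root blossom when the iteration began, so it has $z\ge2\delta$ before Step 3. Free vertices lie in outer blossoms by (a). The next step size divides the current one. Together with Step 4, these facts give parts 1, 4 and 5.

It remains to check parts 2 and 3 across Step 3. The value $yz(e)$ does not change if $e$ lies inside a root blossom. Otherwise $yz(e)$ is the sum of two $y$-values, and it changes by at most $2\delta$.

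\emph{Domination} is at risk only if $e$ is tight and has an outer end. The other end is then inner, either because it is blocked or by (b). So $yz(e)$ does not change.

\emph{Near Tightness} is at risk only if $e\in M$ and $e$ has an inner end. If $e$ is tight, then $yz(e)$ stays below $w(e)+4\delta$, and \eqref{eq:tight} applies. If not, $e$ is a matched edge of $K$. Its other end is outer by (c), so $yz(e)$ does not change.
\end{proof}

\begin{theorem}\label{thm:small}
For weights in $[1,W]$ with $W\le\epsilon^{-5}$, a $\rho$-stable $f$-matching can be found in $O(m\epsilon^{-1}\log 2W)$ time.
\end{theorem}
\begin{proof}
Round $W$ up to a power of two and run the algorithm. Since $\delta>\epsilon\max\{\lambda,1\}/8$, it reaches $\lambda=0$ in $O(\epsilon^{-1}\log2W)$ iterations. Then $M$ is $\rho$-stable by Lemmas~\ref{lem:inv} and~\ref{lem:cs}, and Lemma~\ref{lem:tutte} gives a $(1+4\epsilon)$-stable $f$-matching. Using $\epsilon/4$ in place of $\epsilon$ gives the stated guarantee.

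An iteration takes $O(m)$ time provided that we can list the bicliques of $K$ in that time. Each tight middle edge of $K$ is a biclique by itself. Now let $p$ be a port of $e$ at $v$, and let $c$ be a copy of $v$ in a different root blossom. By Domination, $pc$ is tight exactly when
\[ w(e)-y(p)\le y(c)<w(e)-y(p)+2\delta. \]
This interval contains two multiples of $\delta$. Give $p$ these two numbers as keys, and give $c$ the key $y(c)$. For each $v$ and each key that occurs at $v$, take the ports and copies with that key that lie in unblocked root blossoms. Replacing each by its root blossom yields a biclique. Each entry remembers its original vertex, so that edges of $K$ can be traced back to $H$. These bicliques have total size $O(m)$ and describe exactly the tight side edges of $K$.

In units of $\delta$, the keys are integers of absolute value $O(W/\epsilon)$, so they have $O(1)$ digits in base $1/\epsilon$. We group equal keys in linear time by splitting on one digit at a time. This uses a single array of $O(1/\epsilon)$ buckets, initialized once, of which we visit only the nonempty ones.
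\end{proof}

\subsection{Polynomial Weights}

Now let the weights be integers in $[1,W]$ with $W=(m/\epsilon)^{O(1)}$. Radix sort them in $O(m/\epsilon)$ time, and divide the edges into $L=O(\log 2W)$ classes
\[ E_j=\{e:\ \epsilon^{2j}W<w(e)\le\epsilon^{2j-2}W\},\qquad j=1,\dots,L, \]
with $E_{L+1}=\emptyset$. We solve two adjacent classes at a time and commit to the answer on the heavier one. We then perturb the weights in favor of that answer, by more than the next round can undo.

Start with $F=\emptyset$ and working weights equal to $w$. Round $j=1,\dots,L$ is as follows.
\begin{enumerate}
\item Let $f_j=f-\deg_F$. By Theorem~\ref{thm:small}, find an $f_j$-matching $F_j$ of the subgraph $E_j\cup E_{j+1}$ that is $\rho$-stable for the working weights.
\item Add $F_j\cap E_j$ to $F$.
\item Multiply the working weight of each $e\in E_j$ by $\rho^{\pm2}$, and that of each $e\in E_{j+1}$ by $\rho^{\pm3}$. The sign is $+$ if $e\in F_j$ and $-$ otherwise.
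\end{enumerate}
The result $F$ is an $f$-matching, and the final working weights $\tilde w$ satisfy $\rho^{-5}w\le\tilde w\le\rho^5w$.

\begin{lemma}\label{lem:window}
$F$ is a maximum weight $f$-matching for $\tilde w$.
\end{lemma}
\begin{proof}
Let $N$ be a maximum one, and suppose that $N\ne F$. Let $E_j$ be the first class that contains an edge $e\in N\oplus F$. Then $N'=N\cap(E_j\cup E_{j+1})$ is an $f_j$-matching, and $e\in N'\oplus F_j$.

At each vertex, pair as many ends of edges of $N'\setminus F_j$ as possible with ends of edges of $F_j\setminus N'$. This splits $N'\oplus F_j$ into open and closed alternating trails. Let $T$ be the trail containing $e$. The unpaired ends at a vertex all come from whichever of $N'$ and $F_j$ has the larger degree there, and their number is the difference of the two degrees. So the degrees of $N'\oplus T$ and of $F_j\oplus T$ lie between those of $N'$ and $F_j$, and both sets are $f_j$-matchings.

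Let $c$ denote the working weights at the start of round $j$. Comparing $F_j$ with $F_j\oplus T$ gives $c(T\setminus F_j)\le\rho\,c(T\cap F_j)$. By Step 3 of rounds $j$ and $j+1$, we have $\tilde w\ge\rho c$ on $T\cap F_j$ and $\tilde w\le c$ on $T\setminus F_j$. At $e\in E_j$ the relevant inequality has slack at least $\epsilon\,c(e)$, because $\rho^2-\rho\ge\epsilon$ and $1-\rho^{-2}\ge\epsilon$. Hence
\[ \tilde w(N\oplus T)-\tilde w(N)=\tilde w(T\cap F_j)-\tilde w(T\setminus F_j)\ge\epsilon\,c(e)\ge\epsilon\rho^{-3}w(e). \]

Since $T$ has at most two unpaired ends, the degrees of $N\oplus T$ exceed $f$ by at most two in total. The part of $N\oplus T$ in $E_1\cup\dots\cup E_{j+1}$ is an $f$-matching, because $N'\oplus T$ is an $f_j$-matching. So we can restore feasibility by deleting at most two edges from classes after $E_{j+1}$. This costs at most $2\rho^5\epsilon^2w(e)<\epsilon\rho^{-3}w(e)$, which contradicts the choice of $N$.
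\end{proof}

\begin{theorem}\label{thm:poly}
For at most $m$ edges with positive integer weights bounded by $(m/\epsilon)^{O(1)}$, a $\rho^{10}$-stable $f$-matching can be found in $O(m\epsilon^{-1}\log\epsilon^{-1})$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:window}, every $f$-matching $N$ has
\[ w(N\setminus F)\le\rho^5\tilde w(N\setminus F)\le\rho^5\tilde w(F\setminus N)\le\rho^{10}w(F\setminus N). \]
The weights used in one round have ratio at most $\rho^6\epsilon^{-4}\le\epsilon^{-5}$, so Theorem~\ref{thm:small} applies after dividing by the smallest. A round touches only its own edges and their endpoints, and each edge takes part in at most two rounds.
\end{proof}

\subsection{Arbitrary Weights}

\begin{theorem}\label{thm:main}
For any multigraph, any $f$ and any weights, a $(1-\epsilon)$-approximate maximum weight $f$-matching and a $(1+\epsilon)$-approximate minimum weight $f$-edge cover can each be found deterministically in $O(m\epsilon^{-1}\log\epsilon^{-1})$ time.
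\end{theorem}
\begin{proof}
We first find a number $\tau$ with $\tau\le\OPT\le m\tau$. For $f$-matching, delete each edge that violates $f$ on its own, and let $\tau$ be the largest remaining weight. For $f$-edge cover, let $\tau\ge0$ be least such that the edges of weight at most $\tau$ form a cover. It is found in linear time by selecting, at each $v$ with $f(v)>0$, the $f(v)$th smallest incident weight, counting loops twice. If $\OPT=0$ the problem is trivial, so assume $\tau>0$.

Delete all edges heavier than $m\tau$, since no optimal solution uses them. Round each remaining weight up to a positive multiple of $\epsilon\tau/m$. This adds at most $\epsilon\,\OPT$ to the weight of any edge set. In units of $\epsilon\tau/m$, the weights are now integers in $[1,m^2/\epsilon]$.

Apply Theorem~\ref{thm:poly} and Lemma~\ref{lem:cover}, using the degree bounds $\deg-f$ in the case of covers. We obtain an $f$-matching of weight at least $(\rho^{-10}-\epsilon)\OPT$, or an $f$-edge cover of weight at most $\rho^{11}\OPT$. Finally, divide $\epsilon$ by a suitable constant.
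\end{proof}

\section{A Linear Time Augmenting Path Algorithm}\label{sec:search}

This section proves Lemma~\ref{lem:search}. All nodes, paths and blossoms here are those of $K$. Each occurrence of a node $x$ on one side of a biclique makes the opposite side a \emph{neighbor list} of $x$. Many nodes may share one list.

\paragraph{The algorithm.}
The search grows a rooted forest of inner and outer nodes. The outer nodes are partitioned into blossoms. We write $B(x)$ for the blossom containing $x$, and $\beta(x)$ for its \emph{base}, the node of $B(x)$ nearest the root. Each outer node $x$ has a path $P(x)$ to its root. A node is \emph{reached} if it is in the forest or on an output path. Every node counts as its own descendant.

As long as some free node $r$ is unreached, make it an outer root, with $B(r)=\{r\}$ and $P(r)=r$, and call $\Scan(r)$.

\begin{framed}
\noindent $\Scan(x)$: Take the neighbor lists of $x$ in turn. Stay with each list for as long as one of these steps applies to some node $v$ in it.
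\begin{enumerate}
\item \emph{Output}, if $v$ is unreached and free. Output the path $v,P(x)$ and abort all running calls.
\item \emph{Grow}, if $v$ is unreached and has a mate $v'$. Make $v$ an inner child of $x$, and $v'$ an outer child of $v$. Set $B(v')=\{v'\}$ and $P(v')=v',v,P(x)$. Call $\Scan(v')$.
\item \emph{Shrink}, if $\Scan(v)$ has been called, $v$ is a descendant of $\beta(x)$, and $v\notin B(x)$. Let $u_1,\dots,u_k$ be the inner nodes on the tree path from $\beta(x)$ down to $v$, in that order. Make them outer, and merge them and the blossoms on this path into one blossom. Let $P(u_i)$ follow $P(v)$ backward from $u_i$ to $v$ and then continue with $P(x)$. Call $\Scan(u_1),\dots,\Scan(u_k)$ in that order.
\end{enumerate}
\end{framed}

The search maintains the usual structure of Edmonds' algorithm.

\begin{invariant}\label{inv:tree}\leavevmode
\begin{enumerate}
\item Each blossom is full and is a connected subtree of the forest. Its base is a root or the child of an inner node. Each inner node has an outer parent and a single child, which is its mate and is a base.
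\item $P(x)$ is a simple alternating path of even length. It meets the same blossoms and inner nodes as the tree path from $x$ to the root, in the same order. It enters each inner node by a matched edge.
\end{enumerate}
\end{invariant}

Mates are reached together, so Grow preserves the invariant. In Shrink, the tree path passes through $B(x),u_1,B_1,\dots,u_k,B_k=B(v)$, where $u_i$ is matched to the base of $B_i$. The edge $vx$ closes an odd cycle, which forms a full blossom with base $\beta(x)$. The part of $P(v)$ from $v$ to $u_i$ begins and ends with matched edges and avoids $P(x)$. So $P(u_i)$ is as required, and it contains $u_i,\dots,u_k$. Note also that a node that was once inner is never a base.

\paragraph{Correctness.}
At bases, the forest and the recursion have the same shape.

\begin{lemma}\label{lem:nest}
Let $b$ be a current base, and suppose that $\Scan(v)$ has been called. Then $v$ is a descendant of $b$ if and only if $\Scan(v)$ equals, or is nested in, $\Scan(b)$.
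\end{lemma}
\begin{proof}
Use induction on the order of the calls. The claim is clear if $v=b$ or $v$ is a root. Otherwise some $\Scan(x)$ called $\Scan(v)$, and it suffices to show that $v$ descends from $b$ exactly when $x$ does. After Grow, $v$ is a grandchild of $x$, and the node between them is not a base. After Shrink, $v$ and $x$ lie in one blossom, a connected subtree that can contain $b$ only as its top node.
\end{proof}

In particular, while $\Scan(x)$ is running, so is $\Scan(\beta(x))$. Call $x$ \emph{finished} once $\Scan(x)$ has returned without being aborted.

\begin{lemma}\label{lem:end}
When the search ends, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every outer node that is not on an output path is finished.
\item Let $xv$ be an unmatched edge with $x$ finished. Then $v$ is reached. If $v$ is also finished, then $B(x)=B(v)$.
\end{enumerate}
\end{lemma}
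\begin{proof}
(i) We claim that whenever $\Scan(x)$ looks for its next step, $P(x)$ contains all unfinished outer nodes of the current tree. A call that returns has finished every node made outer during it, so it is enough to check the claim when a call begins. It holds at a root. In Grow, $P(v')$ contains $P(x)$ and $v'$. In Shrink, $P(u_i)$ contains $P(x)$ and $u_i,\dots,u_k$, while $u_1,\dots,u_{i-1}$ are already finished. This proves the claim, and applying it at each Output step gives (i).

(ii) $\Scan(x)$ leaves a list only when all nodes in it are reached, so $v$ is reached. Suppose that $v$ is also finished. Let $t_x$ be a time at which $\Scan(x)$ leaves a list containing $v$, and let $t_v$ be a time at which $\Scan(v)$ leaves a list containing $x$. By symmetry assume $t_v<t_x$. Let $b$ be the base $\beta(x)$ at time $t_x$.

At time $t_v$ the node $x$ was reached, and hence so was its ancestor $b$. As $b$ is a base, $\Scan(b)$ began as soon as $b$ was reached. It is still running at $t_x$, so it was running at $t_v$, when $\Scan(v)$ was the innermost call. By Lemma~\ref{lem:nest}, $v$ is a descendant of $b$. Shrink does not apply to $v$ at time $t_x$, so $v\in B(x)$.
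\end{proof}

The output paths are augmenting, and they are disjoint because each uses its own tree and one previously unreached node. Every free node not on these paths is a root. If there are no output paths, properties (a)--(c) now follow from Lemma~\ref{lem:end} and Invariant~\ref{inv:tree}.

For maximality, suppose that an augmenting path $Q$ avoids the output paths. Both its ends are roots, and hence bases. Follow $Q$ from one end. If $Q$ starts at the base of a blossom, or enters the base by its matched edge, then it can leave that blossom only by an unmatched edge. By Lemma~\ref{lem:end} this edge leads to an inner node, whose matched edge leads to another base. Thus $Q$ enters every blossom after the first through the matched edge of its base. This is impossible for the last blossom, whose base is free.

\paragraph{Running time.}
Each list keeps a pointer that moves forward past reached nodes. This finds all Output and Grow steps in linear total time.

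For Shrink, each list also keeps a stack. When $\Scan(v)$ is called, we record the time and push $v$ onto the stack of every list that contains it. By Lemma~\ref{lem:nest}, the entries that descend from $\beta(x)$ are those whose calls began no earlier than $\Scan(\beta(x))$. They can be recognized from the recorded times, and they form a top segment of the stack.

Whether Shrink applies to an entry depends only on its blossom, and blossoms never split during the search. So, before each test, we discard the top entry for as long as the top two lie in the same blossom. After that, at most one of the top two lies in $B(x)$. Hence, if Shrink applies to any entry, it applies to one of the top two. Each test therefore needs an amortized constant number of evaluations of $\beta$. There is one test per step, and one more for each occurrence of a node in a biclique.

A Shrink step takes $O(k)$ evaluations of $\beta$ and merges, and makes $k\ge1$ inner nodes outer. Gabow and Tarjan~\cite{GT85} maintain a partition of a rooted tree into connected subtrees under three operations: add a leaf as a new part, merge two parts across a tree edge, and find the top node of the part containing a given node. Their total time is linear in the number of operations. We use this structure after hanging our forest from an artificial root.

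Finally, the paths $P(\cdot)$ are stored implicitly, as in~\cite{Gab76}. Each outer node records the pair $x,v$ of the step that made it outer, and unrolling the definition lists an output path in time linear in its length. This completes the proof of Lemma~\ref{lem:search}.\qed

\section{Conclusion}

Once the goal is stability, the classic reductions give linear time approximation schemes for $f$-matching and $f$-edge cover.

They also give the exact cardinality results of~\cite{HP}, in $O(m\sqrt{f(V)})$ time. With unit weights, either problem has optimum at most $f(V)$. So Theorem~\ref{thm:small}, with $W=1$ and $\epsilon=\Theta(f(V)^{-1/2})$, comes within $O(\sqrt{f(V)})$ edges of the optimum. The matching it computes in $H$ covers every port. Each further augmentation in $H$ preserves this and increases the number of edges that are on by one. When no augmenting path remains, that number is maximum. Lemma~\ref{lem:search} finds each path in $O(m)$ time, using one biclique per vertex and one per edge of $G$. These bicliques also contain unmatched duplicates of the matched edges, but no augmenting path can use a duplicate.

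\end{document}
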